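\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Pend}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\col}{\mathit{col}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\key}{\mathit{key}}
\newcommand{\Build}{\mathit{Build}}
\newcommand{\Absorb}{\mathit{Absorb}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\ind}{\hspace*{5mm}}
\newcommand{\tb}[1]{\textbf{#1}}

\title{Faster Minimization of DFAs with Few Forks per Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Valmari and Lehtinen minimize a deterministic finite automaton with $n$ states
and $m$ defined transitions in $O(m\lg n)$ time.
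Call a state a \emph{fork} if it has two different successors in its own
strongly connected component, and let $\varphi$ be the largest number of forks
in one component of the \emph{minimal} automaton.
We reduce the time to $O(n+m+b\lg(\varphi+2))$, where $b\le m$ counts the
transitions whose tail lies on a cycle and has at least two outgoing
transitions.
The bound holds deterministically with $O(m^{1+\varepsilon})$ additional words
of uninitialized memory, and in expectation with linear memory.
A deterministic version with linear memory takes $O(n+m\lg(c+2))$ time, where
$c$ is the largest cyclomatic number of a component of the minimal automaton.
These bounds hold for all inputs, however large the components are.
They contain as special cases the $O(m\lg n)$ bound and the known linear bounds
for acyclic automata, unary automata and automata with disjoint cycles.
\end{abstract}

\section{Introduction}

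Consider a deterministic finite automaton with $n$ states, $m$ transitions and
an alphabet of size $\alpha$.
Hopcroft's algorithm minimizes it in $O(\alpha n\lg n)$ time~\cite{Hop71}.
If the transition function is allowed to be partial, the automaton is called a
PT-DFA, and $m$ may be far below $\alpha n$.
Valmari and Lehtinen~\cite{VL08} minimize PT-DFAs in $O(m\lg n)$ time and
$O(n+m+\alpha)$ memory; B\'eal and Crochemore~\cite{BC08} obtained the same
time bound.
As far as we know, no better bound for the general problem has been published.

Linear time is known for some restricted shapes of the transition graph.
Paige, Tarjan and Bonic~\cite{PTB85} achieved it for one-letter alphabets,
Revuz~\cite{Rev92} for acyclic automata, and Almeida and Zeitoun~\cite{AZ08}
for automata whose nontrivial strongly connected components are simple cycles.
(See~\cite{BBCF10} for a survey.)
In all three cases no state has two different successors in its own component.
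We call a state that does a \emph{fork}.
A single fork, as in two long cycles through a common state, puts an automaton
outside all three classes.

In this paper we show that the logarithm of the number of states can be
replaced by the logarithm of the number of forks in a component.
Let $\varphi$ be the largest number of forks, and $c$ the largest cyclomatic
number, of a component of the minimal automaton.
Let $b$ be the number of input transitions whose tail lies on a cycle and has
at least two outgoing transitions.
We minimize any PT-DFA in time
\[ O\bigl(n+m+b\lg(\varphi+2)\bigr), \]
using either hashing or $O(m^{1+\varepsilon})$ words of uninitialized memory.
With neither, that is, deterministically and within the memory bound
of~\cite{VL08}, the time is
\[ O\bigl(n+m\lg(c+2)\bigr). \]
The numbers $\varphi$ and $c$ depend only on the language, and the algorithm
need not know them.
Since $b\le m$, $\varphi\le n$ and $c\le n^2$, neither bound is ever worse than
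that of~\cite{VL08}.
The three linear cases above have $\varphi=0$ and $c\le1$.
We do not obtain $o(m\lg n)$ for every input: if $\varphi=n^{\Omega(1)}$ and
$b=\Theta(m)$, our bounds equal the old one.
(The model is the unit-cost RAM with words of $O(\lg(n+m+\alpha))$ bits.)

The result does not follow from a finer analysis of Hopcroft's algorithm, which
needs $\Omega(n\lg n)$ time already on some unary cycles~\cite{CRS08}.
Groote, Martens and de Vink~\cite{GMV23} prove lower bounds of this order for
partition refinement in general.

Section~\ref{abs} gives the abstract algorithm, which handles the components
bottom-up.
This scheme is not new.
It is used in~\cite{AZ08}, and for regular trees by Mauborgne~\cite{Mau00} and
by Horbach and Woop~\cite{HW}.
It leaves two tasks: minimizing one component, and deciding whether a component
collapses into one that has been built earlier.

Section~\ref{sig} contains the main observation.
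We give each state a signature with two parts.
One is the solution of a one-letter instance in the sense of~\cite{PTB85}, and
the other is a shortest-path distance.
Signatures can be computed in linear time, and at most $\max(1,\varphi)$
inequivalent states of a component share one.

Section~\ref{split} separates the remaining states by partition refinement, and
also sorts them.
Section~\ref{absorb} uses this order to solve the second task by binary search
among the forks, without scanning the earlier component.
Section~\ref{dict} implements the dictionaries and proves the main theorem.

\section{Abstract Algorithm}\label{abs}

Let $\D=(Q,\Sigma,\delta,\hat q,F)$ be a PT-DFA with
$\Sigma=\{1,\dots,\alpha\}$.
We write $qa$ for $\delta(q,a)$ and $\Lang(q)$ for the language accepted from
$q$.
A transition $(q,a,q')$ has \emph{tail} $q$, \emph{label} $a$ and \emph{head}
$q'$.

We first delete the states that are unreachable or accept nothing.
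The cases where no state or no transition remains are trivial, so we assume
$m\ge1$ and $n\le m+1$.
By~\cite[Section~5]{VL08}, transitions can be grouped by label in $O(m)$ time
with $O(m+\alpha)$ memory.
So we may assume that labels are at most $m$ and, after a counting sort, that
the transitions of each state are sorted by label.

Let $\M$ be the minimal PT-DFA and $h$ the natural map from $Q$ onto its states.
Thus $h(p)=h(q)$ if and only if $\Lang(p)=\Lang(q)$.
The map preserves finality and the set of defined labels, and $h(qa)=h(q)a$.
We put $h(x)=x$ for states $x$ of $\M$.
The task is to construct $\M$ and $h$.

By a \emph{component} we mean a strongly connected component.
It is \emph{trivial} if it is a single state without a loop.
Its \emph{exits} are the transitions that leave it.
We use $S$ for components of $\D$ and $C$ for components of $\M$.
Let $\|S\|$ be $|S|$ plus the number of transitions with tail in $S$, and let
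$b(S)$ be the number of these transitions that are counted in $b$.

Let $\varphi(C)$ be the number of forks in $C$.
An \emph{edge} of $C$ is a pair $(x,y)\in C\times C$ such that $xa=y$ for some
$a$.
If $C$ has $e$ edges, its \emph{cyclomatic number} is $c(C)=e-|C|+1$.
The parameters $\varphi$ and $c$ are the maxima over all $C$.
In a nontrivial $C$, every state has in-degree and out-degree at least $1$ with
respect to edges, and
\begin{equation}\label{deg}
c(C)-1=\sum_{x\in C}(\mathrm{outdeg}(x)-1)=\sum_{x\in C}(\mathrm{indeg}(x)-1).
\end{equation}
So $\varphi(C)<c(C)$, and all in-degrees are at most $c(C)$.

The \emph{level} of $C$ and of its states is $1$ if $C$ has no exits.
Otherwise it is one more than the largest level of the head of an exit.
For each $S$, the set $h(S)$ lies in a single component $C$, and we give $S$
and its states the level of $C$.
We call $S$ \emph{absorbed} if $h(q')\in C$ for the head $q'$ of some exit of
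$S$, and \emph{free} otherwise.

\begin{lemma}\label{types}
Let $h(S)\subseteq C$.
\begin{itemize}
\item[(a)] If $S$ is absorbed, then $C$ is nontrivial, and the head $q'$ of
each exit of $S$ either has $h(q')\in C$ or has a lower level than $C$.
\item[(b)] If $S$ is free, then $h(S)=C$, and a transition from $S$ is an exit
if and only if its image is an exit of $C$.
\end{itemize}
Every component of $\M$ is the image of a free component.
\end{lemma}
\begin{proof}
The image of an exit of $S$ is a transition with tail in $C$.
This gives (a).
In (b), the statement about exits follows from the definition.
It implies that $h(S)$ is closed under the transitions inside $C$, so $h(S)=C$.
Finally, among the components that $h$ maps into $C$, one from which no other
is reachable is free.
\end{proof}

In case (b), each $q\in S$ has at least as many successors in $S$ as $h(q)$ has
in $C$.
Together with~\eqref{deg}, this shows that $\varphi$ and $c$ are at most the
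corresponding numbers for $\D$.

The algorithm keeps a \emph{store} of finished components of $\M$, whose states
are numbered consecutively.
A component $S$ is \emph{ready} when $h$ has been determined for the heads of
all its exits.
At that point we replace each such head $q'$ by $h(q')$, which changes no
language.
Figure~\ref{main} shows the algorithm.
It uses two procedures.

\begin{description}
\item[$\Build(\Pend)$]
takes a set of ready free components whose images have not been stored.
It stores each distinct image once and determines $h$ on the members of
$\Pend$.
\item[$\Absorb(S,C)$]
takes a ready $S$ and a stored $C$ that is entered by an exit of $S$.
It reports whether $h(S)\subseteq C$, and if so, determines $h$ on $S$.
\end{description}

\begin{figure}[t]
\begin{tabular}{rl}
1 & $\Pend$ := the set of components of $\D$ without exits; mark them\\
2 & \tb{while} $\Pend\neq\emptyset$ \tb{do}\\
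3 & \ind $\Build(\Pend)$;\ \ $\Pend$ := $\emptyset$\\
4 & \ind \tb{while} some unmarked component $S$ is ready \tb{do}\\
5 & \ind\ind mark $S$;\ \ $C$ := a component of largest level entered by an
    exit of $S$\\
6 & \ind\ind \tb{if not} $\Absorb(S,C)$ \tb{then} $\Pend$ := $\Pend\cup\{S\}$\\
7 & \tb{return} the store, with initial state $h(\hat q)$
\end{tabular}
\caption{The abstract algorithm}\label{main}
\end{figure}

\begin{lemma}\label{correct}
The algorithm in Figure~\ref{main} calls both procedures legally and returns
$\M$.
\end{lemma}
\begin{proof}
We use the following invariant.
\begin{quote}
When line~2 is reached for the $\ell$th time, the store consists of the
components of level below $\ell$, the map $h$ is known exactly on the states of
level below $\ell$, and $\Pend$ consists of the free components of level
$\ell$.
\end{quote}
It holds for $\ell=1$.
If it holds for $\ell$, then by Lemma~\ref{types}, line~3 stores exactly the
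components of $\M$ of level $\ell$.
The exits of an absorbed component of level $\ell$ lead to levels at most
$\ell$.
By induction along a topological order, each such component becomes ready, and
by Lemma~\ref{types}(a) its call of $\Absorb$ succeeds.
No call succeeds for a higher level, since the image has not been stored.

So the components that become ready in this iteration are those for which the
largest level of the head of an exit is exactly $\ell$.
By Lemma~\ref{types}, these are the absorbed components of level $\ell$ and the
free components of level $\ell+1$.
The latter form the new $\Pend$.
The levels that occur in $\M$ are consecutive, so the loop ends when all of
$\M$ has been stored.
\end{proof}

Readiness is detected with one counter per component.
The work outside the two procedures is therefore $O(m)$.
Each $S$ is given at most once to each procedure.

We often need to \emph{group} a collection of strings, that is, to partition it
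into classes of equal strings.
For symbols of magnitude $O(m)$, this takes time linear in the total length, as
in~\cite{Rev92}.
One splits by the first symbol, then each class by the second, and so on, using
a single global array of buckets that is cleaned after each use.

\section{Signatures}\label{sig}

A \emph{region} is a set of states of one of three kinds:
a nontrivial $C$;
a nontrivial ready free $S$;
or a union $S\cup C$, where $S$ is ready, $C$ is entered by an exit of $S$, and
both are nontrivial.
Transitions that leave a region end in states of $\M$.

Fix a region $X$.
A label $a$ is \emph{inner} at $q\in X$ if $qa\in X$, and we then call the
transition inner too.
Every state of $X$ has an inner label.
The \emph{description} of $q$ is the string that consists of a marker, the
finality of $q$, and the label and head of each transition of $q$ in label
order.
The marker is smaller than all other symbols.
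The \emph{colour} $\col(q)$ is the description with every head in $X$ replaced
by the symbol $*$.
Induction on words gives the following principle.
\begin{quote}
$(\dagger)$\ \
If a relation on $X$ relates only states of equal colour and is preserved by
inner labels, then related states have the same language.
\end{quote}

The \emph{default successor} $f(q)$ is $qa$ for the least inner label $a$.
The \emph{trace} of $q$ is the infinite sequence
\[ \tr(q)=\col(q),\ \col(f(q)),\ \col(f^2(q)),\ \dots \]
We call $q$ a \emph{visible fork} if $\tr(qa)\ne\tr(qa')$ for two inner labels
$a$ and $a'$.
Let $\rho(q)$ be the length of a shortest path of inner transitions from $q$ to
a visible fork, or $\infty$ if there is none.
The \emph{signature} of $q$ is $(\tr(q),\rho(q))$.

Suppose that $X=S$ is free with image $C$, or that $X=S\cup C$ and
$h(S)\subseteq C$.
Then $h$ maps $X$ onto the region $C$, preserves colours and commutes with
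inner transitions.
Hence it preserves traces, visible forks and signatures.

\begin{lemma}\label{few}
Let $C$ be nontrivial.
If $C$ has no visible fork, then it has no fork, and its states have distinct
traces.
Otherwise, at most $\varphi(C)$ states of $C$ have any given signature.
\end{lemma}
\begin{proof}
Assume that there is no visible fork and $\tr(x)=\tr(y)$.
For each inner $a$ we have $\tr(xa)=\tr(f(x))=\tr(f(y))=\tr(ya)$.
By $(\dagger)$ and the minimality of $\M$, equal traces thus imply equal
states.
So every fork would be visible.

Assume now that there is a visible fork.
The path $x,f(x),f^2(x),\dots$ meets a fork.
Otherwise it would end in a cycle of non-forks.
Such a cycle is closed under inner transitions, so it would be all of $C$.

Let $y=f^i(x)$ be the first fork on the path.
A non-fork is not a visible fork, and all its inner transitions lead to its
default successor.
Therefore
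\[ \rho(x)=i+\rho(y). \]
Let $x'$ have the same signature as $x$ and the same first fork $y$.
By the equation, $x'$ also reaches $y$ after exactly $i$ steps.
For $j<i$, the states $f^j(x)$ and $f^j(x')$ are non-forks of equal colour.
If $f^{j+1}(x)=f^{j+1}(x')$, they have the same description and hence are
equal.
Descending induction on $j$ gives $x=x'$.
So states with the same signature have different first forks.
\end{proof}

Traces are represented by numbers.
The next proof adapts the methods of~\cite{PTB85,Rev92}.

\begin{lemma}\label{traces}
In time $O(\sum_{S\in\Pend}\|S\|)$ one can compute $\rho$ in all nontrivial
$S\in\Pend$ and number their traces, so that two states, in the same or in
different components, get the same number if and only if they have the same
trace.
\end{lemma}
\begin{proof}
For each cycle of $f$, concatenate the colours along it, take the
lexicographically least rotation, and let $z$ be its primitive root.
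This takes linear time~\cite{Boo80,KMP77}.
Because of the markers, $z$ consists of whole colours.
We call $z$ the \emph{word} of the cycle.
Two states on cycles have the same trace if and only if their cycles have the
same word and the states have the same position in it.
So grouping the words numbers these traces.

Visit the other states in order of distance from the cycles.
The trace of $q$ is purely periodic if and only if that of $f(q)$ is, and
$\col(q)$ is the colour that cyclically precedes the position of $f(q)$ in $z$.
In that case $q$ gets the number of the preceding position.

For each remaining state $q$, count the steps of $f$ to the first state with a
purely periodic trace.
This count depends only on $\tr(q)$.
For each count in increasing order, group the strings formed by the number of
$\tr(f(q))$ and $\col(q)$, and give each group a new number.

The visible forks are now known, and a backward breadth-first search gives
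$\rho$.
\end{proof}

From now on $\tr(q)$ also denotes the number of the trace.
A stored nontrivial component $C$ keeps its signatures and three dictionaries.
\begin{itemize}
\item[(D1)] maps the word $z$ of each cycle of $f$ to the number of the trace
$zzz\cdots$.
\item[(D2)] maps $(\tr(f(x)),\col(x))$ to $\tr(x)$, for each $x\in C$.
\item[(D3)] maps the description of $x$ to $x$, for each $x\in C$.
\end{itemize}
Until Section~\ref{dict}, we charge a dictionary operation the length of its
argument string.

\begin{lemma}\label{lookup}
Let $S\cup C$ be a region in which $C$ has a fork.
In $O(\|S\|)$ time one can either conclude that $h(S)\not\subseteq C$, or
compute the signatures of the states of $S$, using the trace numbers of $C$.
\end{lemma}
\begin{proof}
For each cycle of $f$ inside $S$, compute its word and look it up in (D1).
This numbers the trace of one state on the cycle.
Proceed backwards along $f$ within $S$, from these states and from $C$, using
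(D2).
A successful look-up gives the correct number.
If $h(S)\subseteq C$, every trace of $S$ occurs in $C$ and no look-up fails.

To compute $\rho$, give $q\in S$ the initial value $0$ if it is a visible fork.
Otherwise give it the minimum of $1+\rho(x)$ over its successors $x\in C$, or
$\infty$ if there is none.
Then $\rho(q)$ is the minimum, over $q'\in S$, of the distance from $q$ to $q'$
plus the initial value of $q'$.
The least initial value $\mu$ is finite.
Since $S$ is strongly connected, all values of $\rho$ on $S$ lie in
$\{\mu,\dots,\mu+|S|-1\}$.
A backward breadth-first search with one bucket for each of these values finds
them.
\end{proof}

\section{Block-splitting Stage}\label{split}

This section implements $\Build$.
Consider a region with a visible fork; if it is $S\cup C$, we require one in
$C$.
We first contract the non-branching paths in the usual way.

A \emph{junction} is a state with at least two inner labels.
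Let $J(q)$ be the first junction among $q,f(q),f^2(q),\dots$
It exists, because a cycle of $f$ without junctions would be closed under inner
transitions, whereas every state of the region can reach a visible fork.
The \emph{core} of the region has the junctions as its states, and the
transitions $q\circ a=J(qa)$ for the inner labels $a$.
If these labels are $a_1<\dots<a_k$, let
\[ \key(q)=\bigl(\tr(q),\rho(q),\tr(qa_1),\dots,\tr(qa_k)\bigr). \]
The values of $J$, the keys and the core transitions of the states of $S$ are
computed in $O(\|S\|)$ time.
At most $b(S)$ core transitions have their tail in $S$.

The \emph{profile} of a junction $q$ is the function $\pi_q(w)=\key(q\circ w)$
on $\Sigma^*$, with the value $\bot$ where $q\circ w$ is undefined.
In the two situations described before Lemma~\ref{few}, $h$ commutes with $J$
and preserves profiles.

\begin{lemma}\label{core}
If $x,y\in C$ have the same trace, and $J(x)$ and $J(y)$ have the same profile,
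then $x=y$.
\end{lemma}
\begin{proof}
We apply $(\dagger)$ to the relation in the statement.
Related states have the same colour.
If they are not junctions, their only inner successors have equal traces and
unchanged values of $J$.
If they are junctions and $a$ is inner, then $\tr(xa)=\tr(ya)$ by the keys, and
$J(xa)=x\circ a$ and $J(ya)=y\circ a$ have the same profile.
\end{proof}

Order words first by length and then lexicographically, and order keys
lexicographically.
For junctions $p$ and $q$ with different profiles, let $w(p,q)$ be the first
word on which the profiles differ, and let $d(p,q)$ be its length.
Neither profile is $\bot$ on this word, because the key of a junction
determines its inner labels.
We write $p\prec q$ if $\pi_p$ has the smaller value there.
This is a lexicographic order, so it orders the profiles linearly.

We compute it with Hopcroft's technique applied to the partitions of
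Moore~\cite{Moo56}.
The same combination is used to find shortest separating words in~\cite{SMJ16}.

\begin{lemma}\label{sort}
Let $S\in\Pend$ be nontrivial and have a visible fork.
In $O(\|S\|+b(S)\lg(\varphi+2))$ time and $O(\|S\|)$ memory, one can partition
its junctions by profile and build a structure that evaluates $\prec$ and $d$
in constant time.
\end{lemma}
\begin{proof}
Let $\B_{-1}$ be the partition of the junctions by signature.
For $j\ge0$, let $\B_j$ be their partition by the values of the profile on
words of length at most $j$.
Round $j$ computes $\B_j$ from $\B_{j-1}$.
We record the splits in a forest whose roots are the blocks of $\B_{-1}$.
A block that is split in round $j$ gets the label $j$, and its parts become its
children, sorted by $\prec$.
The final leaves correspond to the junctions of $h(S)$.
By Lemma~\ref{few}, \emph{each tree has at most $\varphi$ leaves}.

\emph{Splitting.}
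Round $0$ groups the keys.
Let the \emph{weight} of a block be the number of core transitions that enter
it.
Every junction is entered by one, so the weight is at least the size.
In round $1$, all blocks of $\B_0$ are \emph{active}.
In round $j\ge2$, the active blocks are the children created in round $j-1$,
except for one heaviest child of each parent.

Let $j\ge1$, and let $p$ and $q$ share a block of $\B_{j-1}$.
They are separated in $\B_j$ if and only if $p\circ a$ and $q\circ a$ are in
different blocks of $\B_{j-1}$ for some $a$.
One of these two blocks is then active.
For $j=1$ this is clear.
For $j\ge2$ the blocks lie in one block of $\B_{j-2}$, so they are siblings
created in round $j-1$.

It therefore suffices to split by the nonempty sets
$\{q\mid q\circ a\in B\}$ with $B$ active.
We collect these sets at the start of the round, by grouping the transitions
that enter each $B$ by label.
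The refinable partition of~\cite[Section~3]{VL08} splits by a set in time
proportional to its size, and only elements of that set change their block
index.
Weights and parents are maintained within the same time.
Apart from sorting, a round thus costs the total weight of its active blocks.
We stop when no block is active.

The active weight in round $1$ is at most $b(S)$.
The active children of a node weigh as much as the node minus its heaviest
child.
This is at most the weight of the node minus that of a child with the most
final leaves.
A core transition contributes to the latter difference only at nodes where the
path to the leaf of its head goes to a child with at most half of the leaves.
There are at most $\lg\varphi$ such nodes.
The total active weight is therefore at most $b(S)(1+\lg\varphi)$.

\emph{Sorting.}
Two children are compared through arbitrary members $p$ and $q$.
In round $0$ we compare their keys.
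In round $j\ge1$ we have $w(p,q)=a\,w(p\circ a,q\circ a)$, where $a$ is the
least label such that $p\circ a$ and $q\circ a$ are in different blocks of
$\B_{j-1}$.
These blocks have different signatures or are already sorted siblings, so their
order is known.
To keep $\B_{j-1}$ available, we use a second copy of the block indices, whose
changed entries are updated at the end of each round.

All junctions in one tree have the same number $k$ of inner labels, and a
comparison takes $O(k)$ time.
A node has at most $\varphi$ children, and a tree has fewer than twice as many
nodes as leaves.
So all sorting takes $O(b(S)\lg(\varphi+2))$ time.

\emph{Queries.}
For junctions in different trees, $d=0$ and the signatures give the order.
Within a tree, the positions of the leaves give the order, and $d$ is the label
of their lowest common ancestor.
This ancestor is found in constant time after linear
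preprocessing~\cite{HT84}.
\end{proof}

\begin{lemma}\label{build}
$\Build(\Pend)$ can be implemented in time
$O\bigl(\sum_{S\in\Pend}(\|S\|+b(S)\lg(\varphi+2))\bigr)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{traces}.
Then construct a copy of $h(S)$ for each $S\in\Pend$, and choose a start state
in it, as follows.
A trivial $S$ is its own copy.
If $S$ is nontrivial and has no visible fork, merge the states with equal
traces (Lemma~\ref{few}) and start at the least trace number.
Otherwise apply Lemma~\ref{sort}, merge the states that agree on the trace and
on the profile of $J$ (Lemma~\ref{core}), and start at the $\prec$-least
junction.
Because trace numbers are common to all of $\Pend$, the start state depends
only on $h(S)$.

Number the states of each copy by a breadth-first search from the start state,
taking inner labels in increasing order.
The \emph{code} of the copy lists, state by state, the colour and the numbers
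of the inner successors.
(The code of a trivial component is its description.)
Equal images give equal codes.
Conversely, equal codes give a language-preserving bijection, and hence equal
images.

Group the codes and store one copy from each group.
The numberings determine $h$.
With the copy we store its signatures, its core, the structure of
Lemma~\ref{sort} and the dictionaries, as far as they apply.
The dictionary entries have total length $O(\|S\|)$.
Finally we sort the forks of the copy by $\prec$.
There are at most $\min(\varphi,b(S))$ of them, so this fits the time bound.
\end{proof}

\section{Absorption Stage}\label{absorb}

Many small components may be tested against one large $C$, so $\Absorb$ cannot
afford to scan $C$.
The next lemma compares a state of $S$ with a state of $C$ in time independent
of $|C|$.
The search in its proof resembles the equivalence test of Hopcroft and
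Karp~\cite{HK71}, but it stops at every pair of states of $C$ and consults
Lemma~\ref{sort} instead.

\begin{lemma}\label{compare}
Let $S\cup C$ be a region in which $C$ has a fork, and assume that the keys and
core transitions are known.
Given junctions $r\in S$ and $x\in C$, one can decide in $O(b(S))$ time whether
$r\prec x$, $x\prec r$ or $\pi_r=\pi_x$.
\end{lemma}
\begin{proof}
We grow a breadth-first tree from $r$ on the junctions of $S$, taking labels in
increasing order.
For a tree node $v$, let $u_v$ be the word on its tree path and
$g(v)=x\circ u_v$.
When $v$ is taken from the queue, we do the following.
\begin{itemize}
\item
If $\key(v)\ne\key(g(v))$, then $u_v$ is a \emph{witness} with \emph{stem}
$u_v$.
Its \emph{verdict} is the order of these two keys.
The node $v$ is not expanded.
\item
Otherwise consider each inner label $a$, and let $v'=v\circ a$ and
$y'=g(v)\circ a$.
If $v'\in S$ is not yet in the tree, add it as a child of $v$.
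If $v'$ is already in the tree, let $y=g(v')$, and if $v'\in C$, let $y=v'$.
In these two cases, if $y\ne y'$, then $u_v\,a\,w(y,y')$ is a witness with stem
$u_va$.
Its verdict is the order of $y$ and $y'$.
\end{itemize}
Let $W$ be the least witness.
We claim that $\pi_r$ and $\pi_x$ agree on all words before $W$, and differ on
$W$ according to its verdict.
If there is no witness, we claim that they agree everywhere.

Let $w\le W$ (or let $w$ be arbitrary if there is no witness), and assume
agreement before $w$.
Write $w=u_vt$, where $v$ is the deepest tree node such that $u_v$ is a prefix
of $w$.
If $v$ was not expanded, then $u_v$ is a witness, so $w=u_v=W$ and the claim
holds.
Let $v$ be expanded.
If $t$ is empty or begins with a label that is not inner at $v$, then the
profiles agree on $w$, and $w$ is not a witness.

In the remaining case $t=at'$, and $(v,a)$ produced a pair $y,y'$.
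We have $\pi_x(w)=\pi_{y'}(t')$ and $\pi_r(w)=\pi_{v'}(t')$.
If $v'\in C$, the latter is $\pi_y(t')$.
Otherwise $v'$ was in the tree before $(v,a)$ was considered.
Then $u_{v'}<u_va$, so $u_{v'}t'<w$, and the assumption gives
\[ \pi_{v'}(t')=\pi_r(u_{v'}t')=\pi_x(u_{v'}t')=\pi_y(t'). \]
Thus $r$ and $x$ take the same values on $w$ as $y$ and $y'$ do on $t'$.
If these values differ, then $u_v\,a\,w(y,y')\le w$ is a witness, which forces
$w=W$.
Conversely, if $w=W$, then the stem of $W$ is $u_va$ and $t'=w(y,y')$, so the
values differ according to the verdict.
This proves the claim.

The witnesses need not be written out.
Their lengths and verdicts come from the key comparisons and from
Lemma~\ref{sort}.
No stem is a prefix of another, so witnesses of equal length are ordered as
their stems are lexicographically.
This is the order in which a depth-first traversal of the tree meets the stems.
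Both traversals, including the key comparisons, take constant time per core
transition with tail in $S$.
\end{proof}

We also need a check $\Test(q,x)$ of whether $h(q)=x$, for $q\in S$ and
$x\in C$.
It maps $q$ to $x$ and extends the map along a spanning tree of $S$, with the
identity on $C$.
It verifies that colours are preserved and that the map commutes with the inner
transitions from $S$.
If $h(q)=x$, the map is $h$ and passes.
If it passes, it is $h$ by $(\dagger)$.
The check takes $O(\|S\|)$ time.

\begin{figure}[t]
\begin{tabular}{rl}
1 & \tb{if} $C$ is trivial \tb{then return} false\\
2 & \tb{if} $S$ is trivial \tb{then return} whether (D3) contains the
    description of its state\\
3 & choose a transition from some $q\in S$ to some $p\in C$\\
4 & look up in (D3) the string $\col(q)$ with every $*$ replaced by $p$\\
5 & \tb{if} this gives a state $x$ and $\Test(q,x)$ \tb{then return} true\\
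6 & \tb{if} $C$ has no fork \tb{then return} false\\
7 & compute the signatures of $S$ by Lemma~\ref{lookup}; \tb{if} this fails
    \tb{then return} false\\
8 & compute the keys and core transitions of $S$\\
9 & search the sorted forks of $C$ for $x$ with $\pi_x=\pi_q$, by binary search
    and Lemma~\ref{compare}\\
10 & \tb{if} $x$ was found \tb{then return} $\Test(q,x)$ \tb{else return} false
\end{tabular}
\caption{The procedure $\Absorb(S,C)$}\label{absfig}
\end{figure}

\begin{lemma}\label{abslemma}
Figure~\ref{absfig} implements $\Absorb(S,C)$ in
$O(\|S\|+b(S)\lg(\varphi+2))$ time.
\end{lemma}
\begin{proof}
Line~1 is justified by Lemma~\ref{types}(a).
On line~2, all successors of the state are in $\M$.
So it is equivalent to a state of $C$ if and only if they have the same
description, and the look-up gives that state.

From line~3 on we work in the region $S\cup C$.
There a positive answer is always confirmed by $\Test$.
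Conversely, assume $h(S)\subseteq C$.
Then $p$ is a successor of $h(q)$.
If $h(q)$ is not a fork, all its inner transitions lead to $p$, and line~4
finds it.
If $h(q)$ is a fork, line~7 succeeds.
The state $q$ is a junction, since it has a transition into $C$ and another
inside $S$.
It has the profile of $h(q)$, and by Lemma~\ref{core} no other fork of $C$ has
this profile.
So line~9 finds $h(q)$.

Line~9 makes $O(\lg(\varphi+2))$ comparisons of cost $O(b(S))$.
Everything else takes $O(\|S\|)$ time.
\end{proof}

\section{Dictionaries}\label{dict}

It remains to pay for (D1), (D2) and (D3).
Three implementations give the three parts of the result.

\begin{theorem}
Every PT-DFA can be minimized
\begin{itemize}
\item[(a)] deterministically in $O(n+m+b\lg(\varphi+2))$ time and
$O(n+m^{1+\varepsilon}+\alpha)$ memory, for any fixed $\varepsilon>0$;
\item[(b)] in $O(n+m+b\lg(\varphi+2))$ expected time and $O(n+m+\alpha)$
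memory, always with the correct result;
\item[(c)] deterministically in $O(n+m\lg(c+2))$ time and $O(n+m+\alpha)$
memory.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas~\ref{correct}, \ref{build} and~\ref{abslemma}, the algorithm is
correct, and apart from the dictionaries it takes $O(n+m+b\lg(\varphi+2))$ time
and $O(n+m+\alpha)$ memory.
The strings that are inserted or looked up have total length $O(m)$, and their
symbols are integers of magnitude $O(m)$.

For (a) and (b), we keep each dictionary in a trie.
The tries have $O(m)$ nodes in total.
In (b), their arcs are kept in one hash table with $O(m)$ chains, indexed by
the parent node and the symbol.
With universal hashing~\cite{CW79}, each step takes constant expected time.

In (a), we write each symbol as $\lceil1/\varepsilon\rceil$ digits in a base of
size $O(m^\varepsilon)$, and give each node an array of children indexed by
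digit.
The arrays are not initialized.
An entry is trusted only if it points to an existing node that records this
parent and this digit.
This is the device of~\cite[Exercise~2.12]{AHU74}, which~\cite{VL08} applies to
labels.

For (c), we use balanced search trees of strings.
For each stored nontrivial $C$ there is one tree for (D1).
For (D2) there is one tree for each trace $t$ of $C$, holding the entries with
$\tr(f(x))=t$.
For (D3) there is one tree for each state $y$ of $C$, holding the descriptions
whose first head in $C$ is $y$.
Each trace of $C$ has a record that holds its number and its tree, and states
and look-up results point to these records.
So the right tree is found without searching.

Every tree has at most $c(C)$ entries.
For (D3) this is the bound on in-degrees from~\eqref{deg}.
For (D1), if $f$ has more than one cycle, then each of them contains a fork,
because $C$ is strongly connected.
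For (D2), consider the function $\tr(x)\mapsto\tr(f(x))$ on the traces of $C$.
The entries in the tree of $t$ correspond to the preimages of $t$.
Under a function from a finite set to itself, the number of preimages of an
element is at most one plus the number of elements without a preimage.
A trace without a preimage belongs to a state that is not a default successor.
Such a state is entered by an edge that is not of the form $(x,f(x))$, and
there are only $c(C)-1$ such edges.

An operation on a string of length $k$ thus takes $O(k\lg(c+2))$ time, and the
trees take $O(m)$ memory.
Since $b\le m$ and $\varphi\le c$, part (c) follows.
\end{proof}

\section{Conclusions}

The logarithm in the cost of minimization depends only on the branching inside
single components of the minimal automaton.
The time is $o(m\lg n)$ whenever $\varphi=n^{o(1)}$ or $b=o(m)$.
It is linear whenever $\varphi$ is bounded or $b=O(m/\lg n)$.
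The conditions on $\varphi$ concern only the language, so they apply to every
automaton that accepts it.
For a fixed alphabet, \eqref{deg} gives $c\le(\alpha-1)\varphi+1$, and the
deterministic linear-memory version also runs in $O(n+m\lg(\varphi+2))$ time.

The algorithm has not been implemented, and we make no claim about its constant
factors.
The main question left open is whether $o(m\lg n)$ time is possible for all
inputs.
For a strongly connected binary automaton in which most states remain forks
after minimization, Lemma~\ref{few} gives no asymptotic gain.

\begin{thebibliography}{99}

\bibitem{AHU74}
A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}.
Addison-Wesley, 1974.

\bibitem{AZ08}
J.~Almeida and M.~Zeitoun.
Description and analysis of a bottom-up DFA minimization algorithm.
\emph{Information Processing Letters} 107, 2008.

\bibitem{BC08}
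M.-P. B\'eal and M.~Crochemore.
Minimizing incomplete automata.
In \emph{Finite-State Methods and Natural Language Processing}, 2008.

\bibitem{BBCF10}
J.~Berstel, L.~Boasson, O.~Carton and I.~Fagnot.
Minimization of automata.
arXiv:1010.5318, 2010.

\bibitem{Boo80}
K.~S. Booth.
Lexicographically least circular substrings.
\emph{Information Processing Letters} 10, 1980.

\bibitem{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences} 18, 1979.

\bibitem{CRS08}
G.~Castiglione, A.~Restivo and M.~Sciortino.
Hopcroft's algorithm and cyclic automata.
In \emph{LATA}, 2008.

\bibitem{GMV23}
J.~F. Groote, J.~Martens and E.~P. de Vink.
Lowerbounds for bisimulation by partition refinement.
\emph{Logical Methods in Computer Science} 19(2), 2023.

\bibitem{HT84}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
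\emph{SIAM Journal on Computing} 13, 1984.

\bibitem{Hop71}
J.~E. Hopcroft.
An $n\log n$ algorithm for minimizing states in a finite automaton.
In \emph{Theory of Machines and Computations}, Academic Press, 1971.

\bibitem{HK71}
J.~E. Hopcroft and R.~M. Karp.
A linear algorithm for testing equivalence of finite automata.
Technical report, Cornell University, 1971.

\bibitem{HW}
M.~Horbach and S.~Woop.
Incremental algorithms and a minimal graph representation for regular trees.
Report, Saarland University.

\bibitem{KMP77}
D.~E. Knuth, J.~H. Morris and V.~R. Pratt.
Fast pattern matching in strings.
\emph{SIAM Journal on Computing} 6, 1977.

\bibitem{Mau00}
L.~Mauborgne.
An incremental unique representation for regular trees.
\emph{Nordic Journal of Computing} 7, 2000.

\bibitem{Moo56}
E.~F. Moore.
Gedanken-experiments on sequential machines.
In \emph{Automata Studies}, Princeton University Press, 1956.

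\bibitem{PTB85}
R.~Paige, R.~E. Tarjan and R.~Bonic.
A linear time solution to the single function coarsest partition problem.
\emph{Theoretical Computer Science} 40, 1985.

\bibitem{Rev92}
D.~Revuz.
Minimisation of acyclic deterministic automata in linear time.
\emph{Theoretical Computer Science} 92, 1992.

\bibitem{SMJ16}
R.~Smetsers, J.~Moerman and D.~N. Jansen.
Minimal separating sequences for all pairs of states.
In \emph{LATA}, 2016.

\bibitem{VL08}
A.~Valmari and P.~Lehtinen.
Efficient minimization of DFAs with partial transition functions.
In \emph{STACS}, pages 645--656, 2008. arXiv:0802.2826.

\end{thebibliography}

\end{document}
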